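# Six complex critical points and the phase diagram of the heat kernel on flat two-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Long and Zhang proved that the heat kernel $p$ of a flat two-torus has four or six critical points. We strengthen this in two ways. First, $\nabla\log p$ takes *every* value at most six times, counted with multiplicity. In fact, on a non-rectangular torus the system $\nabla p=\eta p$ has exactly six solutions in an explicit complex tube. Second, we determine how the number of critical points depends on time. Outside two explicit families of tori, where it is constant, there is a unique transition time, with six critical points before it and four from then on.

## 1. Introduction

Let $\Lambda\subset\mathbb R^2$ be a lattice with covolume $|\Lambda|$ and dual lattice $\Lambda^*$. The heat kernel of $\mathbb R^2/\Lambda$ is

$$
p(z,t)=\frac1{4\pi t}\sum_{\omega\in\Lambda}e^{-(z-\omega)\cdot(z-\omega)/4t}
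=\frac1{|\Lambda|}\sum_{k\in\Lambda^*}e^{-4\pi^2t|k|^2-2\pi i k\cdot z}. \tag{1}
$$

The dot product is bilinear, so $p(\cdot,t)$ is holomorphic on $\mathbb C^2/\Lambda$. Up to a constant and a linear change of variables, it is the general two-variable Riemann theta function with purely imaginary period matrix. The four half-periods, including $0$, are always critical points.

### Previous results

Lin and Wang [4] proved that the Green function of a flat torus has three or five critical points. For the heat kernel, Long, Wei and Zou [5] treated rectangular, hexagonal and rhombic tori.

The best general result is due to Chen, Long and Zhang [2, Theorem 1.1], and it settled a conjecture of Luo and Wei [6]. It says that $p(\cdot,t)$ has four or six real critical points, and it gives their types. In particular, the extra pair, when present, consists of nondegenerate global minima.

The same paper shows that the degenerate parameters form analytic hypersurfaces. It does not determine how often the count changes as $t$ increases, or whether the heat flow crosses these hypersurfaces transversally.

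### New results

Every non-rectangular lattice has generators $v_1,v_2,v_3$ with
$$v_1+v_2+v_3=0,\qquad v_i\cdot v_j<0\quad(i\ne j).$$
Define a hexagon and a tube around the real torus by
$$
\mathcal H=\{s\in\mathbb R^2:|s\cdot v_j|<1,\ j=1,2,3\},\qquad
\Omega=\{x+4\pi it\,s:\ x\in\mathbb R^2/\Lambda,\ s\in\mathcal H\}.
$$

**Theorem 1.** *Let $\Lambda$ be non-rectangular and $t>0$. Let $\eta\in\mathbb C^2$ satisfy $|\operatorname{Im}\eta\cdot v_j|<\pi$ for $j=1,2,3$. Then the system*
$$\nabla p(z,t)=\eta\,p(z,t)$$
*has exactly six solutions in $\Omega$, counted with multiplicity, and none on $\partial\Omega$.*

**Corollary 2.** *For every $\Lambda$ and $t>0$, the map $\nabla\log p(\cdot,t):\mathbb R^2/\Lambda\to\mathbb R^2$ takes each value at most six times, counted with multiplicity.*

The bound in [2] is the case of the value $0$. Proposition 7 below recovers from our count the classification of types in [2] as well. We do not revisit the localization of the extra pair in a triangle, which is also proved in [2].

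For the second theorem, apply a similarity so that
$$
\Lambda=\mathbb Z(1,0)+\mathbb Z(a,b),\qquad 0\le a\le\tfrac12,\quad b>0,\quad a^2+b^2\ge1. \tag{2}
$$
Put $v_1=(1,0)$, $v_2=-(a,b)$, $v_3=(a-1,b)$ and $q_j=v_j/2$. Let
$$d(t)=\det D^2p(q_3,t).$$

**Theorem 3.** *The points $q_1,q_2$ are nondegenerate saddles for all $t>0$. If $a=0$ there are always four real critical points, and if $a=\frac12$ there are always six.*

*If $0<a<\frac12$, then $d$ has exactly one zero $t_*=t_*(a,b)$ in $(0,\infty)$. This zero is simple and depends real-analytically on $(a,b)$. Moreover:*

1. *For $t<t_*$ there are six real critical points, all nondegenerate. As $t\uparrow t_*$, the distance from the two minima to $q_3$ is asymptotic to $C\sqrt{t_*-t}$ for some $C>0$.*
2. *For $t=t_*$ there are four. The point $q_3$ is the unique minimum and has multiplicity exactly three.*
3. *For $t>t_*$ there are four, all nondegenerate, and $q_3$ is the unique minimum. The other two critical points in $\Omega$ are $q_3\pm iy$ for some $y\in\mathbb R^2\setminus\{0\}$.*

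*In particular, on every flat two-torus the number of critical points is non-increasing in time, and $p(\cdot,t)$ is a Morse function for all but at most one $t$.*

The cases $a=0$ and $a=\frac12$ are in [5]. Our proofs do not use the results of [2] or [5].

## 2. A Lee–Yang lemma

Let $\mathbb U$ be the open upper half-plane. Let $\mathcal S$ be the set of nonzero functions on $\mathbb C^*$ that are locally uniform limits of Laurent polynomials without zeros in $\mathbb U$. By Hurwitz's theorem, members of $\mathcal S$ have no zeros in $\mathbb U$. For $\gamma>0$ set
$$M_\gamma\sum a_nX^n=\sum e^{-\gamma n^2}a_nX^n .$$
The next lemma is a form of a classical theorem of Laguerre. See [1] for the general theory of such operators.

**Lemma 4.** $M_\gamma\mathcal S\subset\mathcal S$.

*Proof.* Let $F=\sum a_nX^n$ be a Laurent polynomial without zeros in $\mathbb U$, with exponents in $(-N,N)$. By the Gauss–Lucas theorem,
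$$X^{1-N}(X^NF)'=\sum(N+n)a_nX^n$$
has no zeros in $\mathbb U$. Conjugating by $X\mapsto-1/X$ gives the same conclusion for the multiplier $N-n$. It therefore holds for the multiplier $(1-n^2/N^2)^{\lfloor\gamma N^2\rfloor}$. Letting $N\to\infty$ gives $M_\gamma F\in\mathcal S$.

The operator $M_\gamma$ is injective. It is also continuous for locally uniform convergence, being convolution in $\arg X$ with a heat kernel. The general case follows. ∎

We use Jacobi's triple product
$$
\vartheta_\alpha(X):=\sum_{k\in\mathbb Z}e^{-\alpha k^2}X^k
=\prod_{n\ge1}(1-e^{-2n\alpha})(1+c_nX)(1+c_n/X),\qquad c_n=e^{-(2n-1)\alpha}. \tag{3}
$$
It shows that
$$L_\alpha(X):=\frac{X\vartheta_\alpha'(X)}{\vartheta_\alpha(X)}=\sum_{n\geq1}\Big(\frac{c_nX}{1+c_nX}-\frac{c_n}{X+c_n}\Big),$$
and each summand has positive imaginary part on $\mathbb U$.

Write $p=(4\pi t)^{-1}e^{-z\cdot z/4t}Z$, where
$$Z(z)=\sum_{\omega\in\Lambda}e^{-|\omega|^2/4t+z\cdot\omega/2t}.$$
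For $z=x+4\pi it\,s$ put $s_j=s\cdot v_j$.

**Lemma 5.** *Let $\Lambda$ be non-rectangular, and suppose $s_3\in\mathbb Z$ and $s_1\in[0,\frac12]+\mathbb Z$.*

*(a) If $Z(z)\neq0$, then $\operatorname{Im}\big(v_1\cdot\nabla Z(z)/Z(z)\big)\ge0$.*

*(b) If $Z(z)=0$, then $\nabla Z(z)\ne0$.*

*Proof.* Write $\omega=kv_1-lv_2$. Then
$$\frac{|\omega|^2}{4t}=\alpha k^2+\beta l^2+\gamma(k+l)^2,\qquad 
(\alpha,\beta,\gamma)=-\frac{(v_1\cdot v_3,\ v_2\cdot v_3,\ v_1\cdot v_2)}{4t},$$
and $\alpha,\beta,\gamma>0$. Use the local coordinates $X=e^{z\cdot v_1/2t}$ and $\rho=e^{z\cdot v_3/2t}$. The hypotheses say that $\rho>0$ and $\operatorname{Im}X\ge0$. For fixed $\rho>0$,
$$Z=F_\gamma(X):=M_\gamma\big[\vartheta_\alpha(X)\vartheta_\beta(\rho X)\big].$$
By (3) and Lemma 4, $F_\gamma\in\mathcal S$ for every $\gamma>0$. Since $F_\gamma$ has real coefficients, all its zeros are real.

(a) If $X$ is real, the quotient is real. Suppose $X\in\mathbb U$. We have $v_1\cdot\omega/2t=\lambda k+\lambda' l$ with $\lambda,\lambda'>0$. For $\operatorname{Im}c<0$,
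$$
v_1\cdot\nabla Z-cZ=M_\gamma\Big[\vartheta_\alpha(X)\vartheta_\beta(\rho X)\big(\lambda L_\alpha(X)+\lambda'L_\beta(\rho X)-c\big)\Big].
$$
Truncating the products (3) shows that the function in brackets belongs to $\mathcal S$. So the left side does not vanish, and the quotient is not $c$.

(b) We use the standard rescaling of a multiple zero under the heat flow. Suppose $F_\gamma$ has a zero $X_0$ of order $r\ge2$. Since $\partial_\gamma F_\gamma=-(X\partial_X)^2F_\gamma$, Taylor expansion gives
$$
\varepsilon^{-r}F_{\gamma-\varepsilon^2}(X_0e^{\varepsilon w})\longrightarrow C\sum_{0\le j\le r/2}\frac{w^{r-2j}}{j!\,(r-2j)!}\qquad(\varepsilon\downarrow0),
$$
locally uniformly in $w$, with $C\neq0$. The limit has a nonzero root but no nonzero real root. By Hurwitz's theorem, $F_{\gamma-\varepsilon^2}$ has a non-real zero for small $\varepsilon$. This is a contradiction. ∎

## 3. Counting the solutions

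*Proof of Theorem 1.*

**No solutions on the boundary.** The system is equivalent to
$$\nabla Z=(\eta+z/2t)Z.$$
Suppose it has a solution with $s\in\partial\mathcal H$. We may permute the $v_j$ and replace $(z,\eta)$ by $(-z,-\eta)$. So assume $s_3=1$ and $s_1\le s_2$. Then $-1\le s_1\le-\frac12$, and Lemma 5 applies. Part (b) excludes $Z(z)=0$. Part (a) then gives the contradiction
$$0\le\operatorname{Im}\big(v_1\cdot(\eta+z/2t)\big)=\operatorname{Im}\eta\cdot v_1+2\pi s_1<0 .$$

**The count is constant.** It follows that the solutions in $\Omega$ form a compact analytic subset of $\mathbb C^2/\Lambda\cong(\mathbb C^*)^2$, hence a finite set. Their number with multiplicity is the Brouwer degree of $\nabla p-\eta p$ on $\Omega$ at $0$.

In lattice coordinates, $\overline\Omega$ is a fixed torus times a fixed hexagon. The triples $(v_1,v_2,v_3)$ are parametrized up to isometry by the three positive numbers $-v_i\cdot v_j$. By homotopy invariance, the degree is independent of $\eta$, $t$ and $\Lambda$.

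**The count in one case.** Take $\eta=0$ and $\Lambda$ hexagonal. Scale so that the vertices of $\mathcal H$, which are the six shortest nonzero vectors of $\Lambda^*$, have length one. For $0\le\lambda\le1$, let $p_\lambda$ be the Fourier series in (1) with all terms except these six multiplied by $\lambda$.

The $k$-th exponential in that series has modulus $e^{4\pi^2t(|s|^2-|k-s|^2)}$. Let $s$ lie on a side $[k',k'']$ of $\mathcal H$. One of $k',k''$ is within $\frac12$ of $s$, and every point of $\Lambda^*\setminus\{k',k''\}$ is at distance at least $\frac{\sqrt3}2$ from $s$.

Since $k',k''$ are linearly independent, their joint contribution to $\nabla p_\lambda$ has norm at least $c\,e^{4\pi^2t(|s|^2-1/4)}$. The other terms contribute $O(e^{4\pi^2t(|s|^2-3/4)})$. So for large $t$, no $\nabla p_\lambda$ vanishes on $\partial\Omega$, and we may replace $p$ by $p_0$.

In linear coordinates $(u,v)\in(\mathbb C/2\pi\mathbb Z)^2$, the function $p_0$ is a positive multiple of
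$$\cos u+\cos v+\cos(u+v).$$
Its critical points satisfy $\sin u=\sin v=-\sin(u+v)$. Considering $v=u$ and $v=\pi-u$, we find exactly
$$(0,0),\quad(\pi,0),\quad(0,\pi),\quad(\pi,\pi),\quad\pm(2\pi/3,2\pi/3).$$
These points are real, with Hessian determinants $3,-1,-1,-1,\frac34,\frac34$. Hence the degree is six. ∎

*Proof of Corollary 2.* For non-rectangular $\Lambda$, apply Theorem 1 and note that $p>0$ on the real torus.

For rectangular $\Lambda$, $p$ is a product of two one-dimensional heat kernels $\theta$. Each $(\log\theta)''$ is an elliptic function of order two. By Rolle's theorem, $(\log\theta)'$ takes each value at most twice on the circle, with multiplicity. This gives the bound four. ∎

The same deformation gives a second count. The function $s\mapsto p(q_j+4\pi it\,s,t)$, with $q_j=v_j/2$, is real by (1). Its critical points are critical points of $p$.

**Lemma 6.** *For non-rectangular $\Lambda$, the gradient of this function has degree $-1$ on $\mathcal H$.*

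*Proof.* Throughout the deformations above with $\eta=0$, the function stays real and has no critical point on $\partial\mathcal H$. For $p_0$ its only critical point is $s=0$, a nondegenerate saddle. ∎

## 4. Types of the critical points

By the Fourier series in (1), $0$ is the unique global maximum and is nondegenerate. Put $d_j=\det D^2p(q_j,t)$.

**Proposition 7.** *For non-rectangular $\Lambda$, exactly one of the following holds.*

*(a) All $d_j<0$. There are six real critical points, and the two extra ones are nondegenerate global minima.*

*(b) Exactly one $d_j$ is nonnegative. There are four real critical points, and $q_j$ is the unique global minimum. If $d_j=0$, then $q_j$ has multiplicity three and its Hessian has rank one. If $d_j>0$, there are two further critical points $q_j\pm iy$ in $\Omega$, with $y\in\mathbb R^2\setminus\{0\}$.*

*Proof.* By Theorem 1, after counting each half-period once, exactly two zeros of $\nabla p$ remain.

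If all $d_j<0$, the global minimum is not attained at a half-period. It is thus attained at two distinct points $\pm q$. These are the remaining zeros, so they are simple.

If $d_j>0$, then $s=0$ has index $+1$ in Lemma 6. So there is another critical point $s\neq0$, and the remaining zeros are $q_j\pm4\pi it\,s$.

If $d_j=0$, the multiplicity of $q_j$ exceeds one. It is odd by Borsuk's theorem, because $\nabla p(q_j+\cdot)$ is an odd map. So it is three, which accounts for the remaining zeros. A vanishing Hessian would give multiplicity at least four.

In the last two cases the remaining zeros have real part $q_j$, so at most one $d_j$ is nonnegative. The other two nonzero half-periods are then saddles, and the minimum must be at $q_j$. ∎

From now on we use the normalization (2). Put $T=4\pi^2t$ and $R=T/b^2$. Then
$$
b\,p\big(x_1(1,0)+x_2(a,b),t\big)=\sum_{j,k\in\mathbb Z}e^{-Q(j,k)+2\pi i(jx_1+kx_2)},\qquad Q(j,k)=Tj^2+R(k-aj)^2. \tag{4}
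$$

**Lemma 8.** *If $a>0$, then $d_1,d_2<0$. If $a=\frac12$, then also $d_3<0$.*

*Proof.* We use the triple-integral representation from [2, §4.2]. We have $Q=t_1j^2+t_2k^2+t_3(j-k)^2$, where
$$t_1=R(a^2+b^2-a)\ \ge\ t_2=R(1-a)\ \ge\ t_3=Ra>0 .$$
Let $f_i(\xi)=\vartheta_{t_i}(e^{\sqrt{-1}\,\xi})$ and $\tilde f_i(\xi)=f_i(\xi+\pi)$. By (4), $2\pi b\,p(q_1)=\int_0^{2\pi}\tilde f_1f_2f_3$, and similarly for $q_2,q_3$. Therefore
$$
2\pi b\,\big(p(q_1)-p(q_3)\big)=\int_{-\pi/2}^{\pi/2}(f_2-\tilde f_2)\,\tilde f_1\tilde f_3\Big(\frac{f_3}{\tilde f_3}-\frac{f_1}{\tilde f_1}\Big)d\xi .
$$
By (3),
$$\frac{f_i}{\tilde f_i}=\prod_{n\ge1}\frac{\cosh((2n-1)t_i)+\cos\xi}{\cosh((2n-1)t_i)-\cos\xi}.$$
For $\cos\xi>0$ this ratio exceeds one and decreases in $t_i$. Hence $p(q_1)\ge p(q_3)$. Likewise $p(q_2)\ge p(q_3)$, with equality if $a=\frac12$.

So neither $q_1$ nor $q_2$ can be the unique global minimum, and neither can $q_3$ when $a=\frac12$. Apply Proposition 7. ∎

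## 5. Transversality in time

**Proposition 9.** *If $0<a<\frac12$ and $d(t)=0$, then $d'(t)>0$.*

A dot denotes $t\,\partial_t$. We may multiply $d$ by any smooth positive function of $t$. We treat three ranges of $t$ that together cover $(0,\infty)$. The numerical bounds on series come from evaluating monotone, rapidly convergent series at the endpoint of the range.

### 5.1. The range $t\le1/(2\pi^2)$

Put $A=1/(16t)\ge\pi^2/8$. The points of $q_3+\Lambda$ are $w=\frac12(m-an,-bn)$ with $m,n$ odd. We identify $(m,n)$ with $(-m,-n)$. Set
$$E(m,n)=A\big[m^2-1+(a^2+b^2)(n^2-1)-2a(mn-1)\big],$$
which equals $|w|^2/4t$ minus its value at $(1,1)$.

Let $\langle\cdot\rangle$ be the average with weights $e^{-E}/\mathcal Z$, where $\mathcal Z=\sum e^{-E}$. Let $\langle\cdot\rangle_0$ be the average for the Gaussian density on $\mathbb R^2$ proportional to $e^{-E}$. For linear forms $X=v\cdot w$ and $X'=v'\cdot w$, differentiating (1) gives
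$$B(X,X'):=\langle XX'\rangle-\langle XX'\rangle_0=\frac{4t^2}{p(q_3)}D^2p(q_3)(v,v').$$

At a zero of $d$, the form $B$ is positive semidefinite of rank one, by Proposition 7. For a null form $X$ we have $\langle X^2\rangle_0=\langle X^2\rangle$, and so
$$\dot B(X,X)=\big\langle X^2(E-\langle E\rangle-1)\big\rangle. \tag{5}$$
We must show that this is positive.

**Tail bounds.** We have $E(1,1)=0$ and $E(1,-1)=D:=4aA$. Call the other points the tail, and put $\mu=\max(|m|,|n|)$. On the tail $E\ge D+A\nu$, where
$$\nu=m^2-mn+n^2-3\quad(mn>0),\qquad \nu=m^2+n^2-2\quad(mn<0).$$
The six points with $\mu=3$ have $\nu=4,4,6,8,8,16$. For each odd $\mu\ge5$ there are $2\mu$ points, all with $\nu\ge\frac34\mu^2-3$. Summing over the tail gives
$$\sum e^{-A\nu}<0.02,\qquad\sum\mu^2e^{-A\nu}<0.14,\qquad\sum A\nu\, e^{-A\nu}<0.08. \tag{6}$$

**Step 1: $D>1.7$.** For any linear form $X$, put $\xi=X(1,1)$ and $\zeta=X(1,-1)$. By (6) and $a^2+b^2\ge1$,
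$$\langle X^2\rangle\ge\frac{\xi^2+e^{-D}\zeta^2}{1+1.02e^{-D}},\qquad
\langle X^2\rangle_0\le\frac{\xi^2}{4A(1-a)}+\frac{\zeta^2}{4A+D}.$$
Here $4A(1-a)\ge2A>2.02$. If $D\le1.7$, then also $e^D-D+1.02<4.8<4A$. Then $B$ would be positive definite, a contradiction.

**Step 2: the null form.** Put $\theta=1.14e^{-D}<\frac13$ and $r=(1-\theta)/(1+\theta)>\frac12$. By (6),
$$\mathcal Z\big\langle(1+\theta)mn-(1-\theta)m^2\big\rangle\ge2\theta-2e^{-D}-0.28e^{-D}=0 .$$
The same holds with $n^2$ in place of $m^2$. Moreover, $\langle mn\rangle_0=a\langle n^2\rangle_0\le a\langle m^2\rangle_0$. Hence
$$B(m,n)>rB(m,m),\qquad B(m,n)>rB(n,n).$$

The null form $X=\ell_1m-\ell_2n$ satisfies $B(X,m)=B(X,n)=0$. Thus $\ell_1/\ell_2>r$ and $\ell_2/\ell_1>r$. Normalizing $\ell_1+\ell_2=1$, we get $X(1,-1)=1$ and $|X(1,1)|<\theta$.

**Step 3: the sign.** By (6) and $D>1.7$,
$$\langle E\rangle\le\frac{1.02D+0.08}{e^D+1}<0.3 .$$
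So the tail terms in (5) are nonnegative, and
$$\mathcal Z\,\dot B(X,X)\ge e^{-D}(D-1.3)-1.3\,\theta^2\ge e^{-D}\big(0.4-1.69e^{-1.7}\big)>0 .$$

### 5.2. The range $1/(2\pi^2)\le t\le b^2/16$

Here $T\ge2$ and $G:=b^2/(16t)\ge1$. Put
$$\varepsilon=e^{-T},\qquad\sigma=\frac1{2G}\le\frac12,\qquad u_j=e^{-T(j^2-1)},\qquad w_n=e^{-G(n^2-1)},$$
and let $\phi(u)=\sum_{j\in\mathbb Z}(-1)^je^{-Tj^2}\cos ju$.

Apply Poisson summation in the first coordinate only. It shows that $p(q_3+(x,y))$ is a positive multiple of
$$e^{-\sigma v^2/2}\sum_{n\text{ odd}}w_ne^{nv}\phi(u-\pi an),\qquad u=2\pi x,\quad v=4Gy/b .$$
Hence $d$ is a positive multiple of $K_1K_3-2\varepsilon K_2^2$, where
$$
\begin{aligned}
K_1&=\sum_{j,n}(-1)^{j+1}j^2u_jw_n\cos(\pi ajn),\\
K_2&=\sum_{j,n}(-1)^{j+1}jn\,u_jw_n\sin(\pi ajn),\\
K_3&=\sum_nw_n(n^2-\sigma)\phi(\pi an).
\end{aligned}
$$
These sums run over $j\ge1$ and odd $n\ge1$. We use the bounds
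$$
\begin{gathered}
\sum_{j\ge2}j^2u_j<4.001\varepsilon^3<0.01,\qquad\sum_{j\ge2}j^2|\dot u_j|<12.01T\varepsilon^3<0.06,\\
\sum_{n\ge3}n^2w_n<0.0031,\qquad\sum_{n\ge3}n^2\dot w_n<0.025 .
\end{gathered}
$$

**The factor $K_2$.** Since $|\sin Nx|\le N|\sin x|$,
$$K_2>0.986\sin\pi a,\qquad|\dot K_2|<0.086\sin\pi a .$$
Thus $|\dot K_2|/K_2<0.09$.

**The factor $K_3$.** Everywhere $|\phi-1|<0.28$ and $|\dot\phi|<0.55$, so every term of $K_3$ is positive. Since $\cos\pi a>0$, we also have $\phi(\pi a)<1.001$ and $\dot\phi(\pi a)>-0.006$.

The term $n=1$ therefore has logarithmic derivative at least $-\frac{\sigma}{1-\sigma}-0.01\ge-1.01$. The other terms have positive logarithmic derivative, because $\dot w_n/w_n\ge8$. Hence
$$0<K_3<1.01,\qquad\dot K_3/K_3\ge-1.01 .$$

**The factor $K_1$.** Write $K_1=c+\zeta$, where $c$ collects the terms with $j=1$. Since $|\cos nx|\le n|\cos x|$ for odd $n$,
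$$c\ge0.998\cos\pi a,\qquad|\dot c|\le0.009c,\qquad|\zeta|\le4.01\varepsilon^3,\qquad|\dot\zeta|\le12.1T\varepsilon^3 .$$

At a zero of $d$ we have $K_1\ge1.7\varepsilon$. If $\sin^2\pi a\ge0.9$, this follows from $K_1=2\varepsilon K_2^2/K_3$. Otherwise $\cos\pi a>0.316$, so $K_1>0.3>1.7\varepsilon$. Consequently
$$|\dot K_1|/K_1\le0.009(1+2.4\varepsilon^2)+7.2T\varepsilon^2<0.28 .$$

Combining the three estimates at a zero of $d$ gives
$$t\,\partial_t\log\frac{K_1K_3}{2\varepsilon K_2^2}\ge T-0.28-1.01-0.18>0 .$$

### 5.3. The range $t\ge b^2/16$

Here $R\ge R_0:=\pi^2/4$. Put $\delta=R(1-2a)\in(0,R)$ and
$$Q_1=Q(0,1)=R,\qquad Q_2=Q(1,0)\ge Q_1,\qquad Q_3=Q(1,1)=Q_2+\delta .$$
Represent nonzero integer vectors modulo sign by $n=(j,k)$ with $j>0$, or with $j=0<k$. By (4) and the Cauchy–Binet formula, $d$ is a positive multiple of
$$\Delta=\sum_{\{n,n'\}}(-1)^{j+k+j'+k'}\det(n,n')^2\,e^{-Q(n)-Q(n')}=P_1-P_2+\mathcal E .$$
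Here $P_1$ collects the pairs with $\{j,j'\}=\{0,1\}$, and $-P_2$ those with $j=j'=1$. The remainder $\mathcal E$ collects those with $\max(j,j')\ge2$.

**The main terms.** Let
$$h=\sum_{k\ge1}(-1)^{k+1}k^2e^{-Rk^2},\qquad g(u)=\sum_{k\in\mathbb Z}(-1)^ke^{-Q(1,k)+ku}.$$
Then $P_1=h\,g(0)$ and $P_2=g(0)^2W$, where $W=-(\log g)''(0)$. With $y_l=|2Rl+\delta|$, the product (3) gives
$$g(0)=e^{-Q_2}\prod_{l\ge1}(1-e^{-2Rl})\prod_{l\in\mathbb Z}(1-e^{-y_l}),\qquad W=\sum_{l\in\mathbb Z}\frac1{4\sinh^2(y_l/2)} .$$
Keeping only $l=0$ in $W$ yields
$$P_2\ge e^{-Q_2-Q_3}\Big(1-\frac{e^{-R}+e^{-2R}+e^{-3R}}{1-e^{-2R}}\Big)^2>0.82\,e^{-Q_2-Q_3}. \tag{7}$$

Write $\dot h/h=-Q_1+\nu_h$ and $\dot g(0)/g(0)=-Q_2+\nu_g$. The alternating series $e^Rh=1-4e^{-3R}+9e^{-8R}-\cdots$ gives $0<\nu_h<0.02$. With the convex function $\psi(y)=y/(e^y-1)$,
$$0<\nu_g=\sum_{l\ge1}\psi(2Rl)+\sum_{l\in\mathbb Z}\psi(y_l)\le1+3\sum_{l\ge1}\psi(2Rl)<1.11 .$$
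The middle inequality holds because $\sum_l\psi(y_l)$ is convex in $\delta\in[0,2R]$ and equals $1+2\sum_{l\ge1}\psi(2Rl)$ at both endpoints.

Also $\dot W/W\le-2$, since $y\coth(y/2)\ge2$. So the logarithmic derivatives $\lambda_i=\dot P_i/P_i$ satisfy
$$\lambda_1=-Q_1-Q_2+\nu_h+\nu_g,\qquad\lambda_1-\lambda_2\ge Q_2-Q_1+2-\nu_g>0.89 .$$
At a zero of $\Delta$, (7) now gives
$$\dot\Delta=(\lambda_1-\lambda_2)P_2+\dot{\mathcal E}-\lambda_1\mathcal E>0.72\,e^{-Q_2-Q_3}-|\dot{\mathcal E}-\lambda_1\mathcal E| . \tag{8}$$

**The remainder.** Let $Q_{\rm h}=j^2-jk+k^2$ and $Q_{\rm s}=j^2+k^2$. Then
$$Q=2aR\,Q_{\rm h}+\delta\,Q_{\rm s}+(Q_2-Q_1)j^2 . \tag{9}$$
For a pair occurring in $\mathcal E$, put
$$x=Q(n)+Q(n')-Q(1,0)-Q(1,1).$$
Define $x_{\rm h},x_{\rm s},x_0$ in the same way from the forms $Q_{\rm h},Q_{\rm s},j^2$. Each of these three integers is at least $2$. By (9),
$$x\ge2Q_2\ge2R_0,\qquad x\ge R_0\big(2a\,x_{\rm h}+(1-2a)x_{\rm s}\big).$$

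Since $Q_3-Q_1\le Q_2\le x/2$ and $\nu_h+\nu_g<x/4$, we have
$$0<Q(n)+Q(n')+\lambda_1\le\tfrac74x .$$
The function $xe^{-x}$ is decreasing and convex on $[2,\infty)$. Therefore
$$|\dot{\mathcal E}-\lambda_1\mathcal E|\le\tfrac74\,e^{-Q_2-Q_3}\max_{\bullet\in\{\rm h,s\}}\sum_{N\ge2}c_N^\bullet\,R_0Ne^{-R_0N}, \tag{10}$$
where $c^\bullet_N$ is the sum of $\det(n,n')^2$ over the pairs in $\mathcal E$ with $x_\bullet=N$.

Listing the vectors with $Q_{\rm h}\in\{1,3,4\}$ and those with $Q_{\rm s}\in\{1,2,4,5\}$ gives the first coefficients:

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $c_N^{\rm h}$ | 6 | 16 | 18 | 64 |
| $c_N^{\rm s}$ | 4 | 18 | 20 | 16 |
| upper bound for $R_0Ne^{-R_0N}$ | 0.0355 | 0.00452 | 0.00052 | 0.000055 |

In both cases these terms sum to less than $0.3$.

For $N\ge6$, put $L=N+3$. A contributing pair has $Q_\bullet(n)+Q_\bullet(n')\le L$, so
$$\det(n,n')^2\le\tfrac43Q_\bullet(n)Q_\bullet(n')\le L^2/3 .$$
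Each vector has coordinates of modulus at most $\sqrt{4L/3}$, which leaves at most $3.5L$ choices modulo sign. Hence $c_N^\bullet\le2.1(N+3)^4$, and
$$\sum_{N\ge6}2.1(N+3)^4R_0Ne^{-R_0N}<0.1 .$$

The right side of (10) is thus less than $0.7\,e^{-Q_2-Q_3}$. By (8), $\dot\Delta>0$. This proves Proposition 9. ∎

## 6. Proof of Theorem 3

If $a=0$, then $p$ is a product of two one-dimensional heat kernels. By (3), each has exactly two critical points: a nondegenerate maximum at $0$ and a nondegenerate minimum at the half-period. This settles the case $a=0$. For $a>0$, Lemma 8 and Proposition 7 give the statements about $q_1,q_2$ and about $a=\frac12$.

Now let $0<a<\frac12$.

**Small time.** In §5.1 take $X=m-n$. By (6), $\langle X^2\rangle=O(e^{-a/4t})$ as $t\to0$, while $\langle X^2\rangle_0$ is a positive constant times $t$. So $q_3$ is not a minimum for small $t$, and $d(t)<0$ by Proposition 7.

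**Large time.** By (9) and $\delta>0$, the pair $\{(0,1),(1,0)\}$ uniquely minimizes $Q(n)+Q(n')$ among linearly independent pairs. Its coefficient in $\Delta$ is $+1$. So $d(t)>0$ for large $t$.

**The transition.** By Proposition 9, $d'>0$ at every zero of $d$. Hence $d$ has exactly one zero $t_*$, and it is simple. The implicit function theorem gives analytic dependence on $(a,b)$. The counts, types and multiplicities in statements 1–3 follow from Proposition 7.

**The square-root law.** Choose linear coordinates $(\xi,\zeta)$ at $q_3$ so that the $\xi$-axis is the kernel of the Hessian at time $t_*$. Eliminate $\zeta$ by solving $\partial_\zeta p=0$. This leaves an even analytic function
$$c_0(t)+c_2(t)\xi^2+c_4(t)\xi^4+O(\xi^6).$$
We have $c_2(t_*)=0$, and $c_2'(t_*)>0$ by Proposition 9. Also $c_4(t_*)>0$, because $q_3$ is a minimum of multiplicity exactly three. The two nearby critical points therefore satisfy
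$$\xi^2\sim\frac{c_2'(t_*)}{2c_4(t_*)}\,(t_*-t),\qquad\zeta=o(|\xi|).$$
This completes the proof. ∎

## References

1. J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs. II. Theory of stable polynomials and applications*, Comm. Pure Appl. Math. 62 (2009); arXiv:0809.3087.
2. Z. Chen, C.-G. Long and S. Zhang, *Classification of critical points of heat kernels on flat tori and Riemann theta functions*, arXiv:2611.19067 (2026).
3. NIST Digital Library of Mathematical Functions, Chapter 20 (for the classical theta identities used above).
4. C.-S. Lin and C.-L. Wang, *Elliptic functions, Green functions and the mean field equations on tori*, Ann. of Math. 172 (2010), 911–954.
5. C.-G. Long, J. Wei and W. Zou, *The classification of critical points of heat kernel on tori and application to elliptic equation and Mueller–Ho conjecture*, Ann. Sc. Norm. Super. Pisa Cl. Sci.
6. S. Luo and J. Wei, *On minima of sum of theta functions and application to Mueller–Ho conjecture*, Arch. Ration. Mech. Anal. 243 (2022).
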